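\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{The order of elastic waves diffracted by an edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fundamental solution of the isotropic elastic equation on a manifold with an edge of codimension $f+1$. If the incident front does not focus, and the rays passing within distance $\rho$ of the edge have measure $O(\rho^\kappa)$, then the diffracted waves are $\kappa/2-0$ derivatives smoother than the incident wave. For Lam\'e parameters that are constant on the fibers of the edge, $\kappa=f$, and this extends a theorem of Katsnelson to all nonconjugate poles and to longer times. In general the gain depends on the Hessian of the wave speed along the fiber. It exceeds $f/2$ at a nondegenerate maximum of the speed, and it can be smaller than $f/2$ at a minimum. For every $f$ we give cones on which our exponent is exact at every pole. For arbitrary Lam\'e parameters we prove the gain $f/2-0$ at almost every pole, barring tangential rays. On exact cones every pole gains $\min(f/4,1/2)-0$, which is optimal for $f=1$.
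\end{abstract}

\maketitle

\section{Introduction}

This paper asks how singular an elastic wave is after it has been diffracted. A point impulse in an isotropic solid produces a pressure wave and a slower shear wave, the $p$-wave and the $s$-wave. When either reaches an edge, waves of both types are sent out along whole cones of rays. Keller's theory \cite{Ke} predicts that these are weaker than the incident wave, by an amount that depends only on the codimension of the edge.

That prediction assumes that the wave speed has a single limit at each point of the edge. A Lam\'e parameter that is smooth in cylindrical coordinates need not have one, since its limit may depend on the direction of approach. Rays are then bent by a comparable amount at every scale. We show that the accumulated bending changes the Sobolev order of the diffracted waves, and we compute the new order.

\subsection{Basic setup}
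Let $X$ be a compact $n$-manifold whose boundary fibers over $Y$, with closed fibers $Z_y$ of dimension $f\ge1$. We give $X$ an edge metric. Near $\p X=\{x=0\}$ it can be written \cite[Proposition 2.1]{MVW} as
\[
g=dx^2+g_Y(y,dy)+xg'(x,y,z,dy)+x^2k(x,y,z,dy,dz),
\]
where $k$ restricts to a metric on each $Z_y$. The Lam\'e parameters $\lambda,\mu\in C^\infty(X)$ satisfy $\mu>0$ and $\lambda+\mu>0$. With $\nabla_s$ the symmetrized covariant derivative, put
\[
L=2\nabla_s^*\mu\nabla_s+\dv^*\lambda\dv,\qquad P=\p_t^2+L,\qquad c_p=\sqrt{\lambda+2\mu},\qquad c_s=\sqrt\mu .
\]
We assume that $L\geq0$ on $C_c^\infty(X^\circ;TX)$, as is the case if $n\lambda+2\mu\ge0$, and fix any nonnegative self-adjoint extension. We also allow \emph{exact cones}. These have $X=[0,\infty)\times Z$, $g=dx^2+x^2k(z,dz)$ and $\lambda,\mu\in C^\infty(Z)$, and on them we use the Friedrichs extension.

The forward fundamental solution with pole $o\in X^\circ$ is
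\[
u_o=1_{t>0}\,L^{-1/2}\sin(tL^{1/2})\,\delta_o .
\]
Its direct waves lie in $H^{r}$ exactly when $r<r_0:=1-n/2$. The \emph{gain} of a diffracted wave is the amount by which its order exceeds $r_0$.

Let $c$ be $c_p$ or $c_s$. A \emph{ray} of that type is a unit speed geodesic of $g_c=c^{-2}g$. We identify it with its lift to the characteristic set $\Sigma$, which consists of the covectors $\tau(\vartheta-dt)$ with $\tau\neq0$ and $c|\vartheta|_g=1$. Near the edge we write
\[
\vartheta=\xi\,dx+\eta\cdot dy+x\,\zeta\cdot dz .
\]
If a ray reaches the edge at time $t_0$, then $(y,\eta)$ has a limit $(y_0,\eta_0)$, and we speak of a \emph{hit}. Put $\bar c(y)=\max_{Z_y}c$. The hit is \emph{transversal} if $\bar c(y_0)|\eta_0|<1$.

We measure distances on $\Sigma$ with a metric comparable to
\[
x^{-2}(dt^2+g)+d\xi^2+d\eta^2+d\zeta^2+\tau^{-2}d\tau^2 .
\]
A \emph{$\delta$-chain} is a finite sequence of forward ray segments of one type, lying over $X^\circ$, in which the jumps between consecutive segments have total length at most $\delta$. The \emph{geometric set} $\cG_o$ consists of the points that can be reached from $(0,o)$ by a $\delta$-chain for every $\delta>0$.

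At a transversal hit, chains converge to \emph{geometric continuations} of the incoming ray (Lemma \ref{lem:cont}). These have the type of the incoming ray and obey Snell's law. If $c$ is constant on the fibers, they leave the edge at the end of a fiber geodesic of length $\pi$, as in \cite{MVW}. A change of type is never geometric.

\subsection{Past results}
For the scalar wave equation, Cheeger and Taylor \cite{CT} computed the diffracted wave on exact cones. The gain $f/2-0$ was proved on conic manifolds by Melrose and Wunsch \cite{MW}, and on manifolds with edges or corners by Melrose, Vasy and Wunsch \cite{MVW,MVW2}. The symbol of the wave diffracted by a cone point was studied by Ford and Wunsch \cite{FW} and by Yang \cite{Ya}. Hintz \cite{Hi} developed a solvability and regularity theory for systems with conic singularities and scalar principal symbol. In all of this work the speed of radial propagation is independent of the direction of approach.

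The closest result is due to Katsnelson \cite[Theorem 1.3]{K}; we follow the numbering of the arXiv version. It states that, for $o$ near the edge and for a short time after the first arrival, the diffracted $p$- and $s$-waves lie in $H^{r_0+f/2-0}$. The proof assumes $f>1$.

That theorem is stated for arbitrary $\lambda,\mu\in C^\infty(X)$, and we shall see that in this generality it fails at certain poles. In the Hamilton vector field of \cite[\S3.2]{K}, the derivative $\p_zc$ is multiplied by $|\zeta|^2$, whereas the full factor is $\xi^2+|\eta|^2+|\zeta|^2$. This is immaterial when $c$ is constant on the fibers. Otherwise the radial points lie only over the critical points of $c|_{Z_y}$.

The resulting flow is known from scattering by potentials that are homogeneous of degree zero at infinity. That subject was begun by Herbst \cite{He} and developed microlocally by Hassell, Melrose and Vasy \cite{HMV}. The summands in \eqref{eq:Gamma} below are the characteristic exponents of the radial points in that theory.

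\subsection{Sketch of the results}
Let $\gamma_\theta$, $\theta\in S^{n-1}$, be the rays of one type that leave $o$ at $t=0$. Suppose that $\gamma_{\theta_0}$ has a transversal hit at time $t_0$. By Lemma \ref{lem:pass}, along each neighboring ray $x$ decreases to a minimum $m(\theta)\geq0$, attained at a time $t_\theta$ near $t_0$. A \emph{tube} is a set
\begin{equation}\label{eq:tube}
\{(\theta,t):\ \theta\in D,\ \ t_1<t<t_\theta,\ \ x(\gamma_\theta(t))>C_0\,m(\theta)\},
\end{equation}
where $D$ is a neighborhood of $\theta_0$, $t_1<t_0$ and $C_0\geq2$.

\begin{definition}
A transversal hit is \emph{nonfocal} if $(\theta,t)\mapsto\gamma_\theta(t)$ maps some tube diffeomorphically onto an open set $\Omega\subset X^\circ$, and the travel time $\phi(\gamma_\theta(t))=t$ satisfies
\begin{equation}\label{eq:nonfocal}
\Hess_{g_c}\phi\ \ge\ -\frac{|\dot x|}{2x}\,g_c\quad\text{on }\Omega .
\end{equation}
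The \emph{exponent} of the hit is the supremum of the numbers $\kappa$ such that, for some $D$, the set
\[
\Theta_\rho=\{\theta\in D:m(\theta)\le\rho\}
\]
has measure $O(\rho^\kappa)$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that every ray from $o$ that reaches the edge by time $T$ does so in a nonfocal hit of exponent at least $\kappa$. Suppose also that no geometric continuation returns to the edge by time $T$. Then
\begin{equation}\label{eq:concl}
\WF^r(u_o)\cap\{0<t<T\}\subset\cG_o
\end{equation}
for all $r<r_0+\kappa/2$.
\end{theorem}

Nothing is assumed about the diffracted rays, which may glance or return to the edge. An $s$-wave may arrive at or beyond the critical angle.

To verify the hypothesis, consider on the fiber $Z_{y_0}$ the function $N=(c^{-2}-|\eta_0|^2)^{1/2}$. Let $H_1(z),\dots,H_f(z)$ be the eigenvalues of $H(z)=\Hess_k\log N$. Where they exceed $-1/4$, put
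\begin{equation}\label{eq:Gamma}
\Gamma(z)=\sum_{j=1}^f\frac{1+\sqrt{1+4H_j(z)}}2 .
\end{equation}
Call $o$ \emph{conjugate to the edge} along a ray if some nonzero normal Jacobi field that vanishes at $o$ is $O((t_0-t)^{1/2})$. At a transversal hit, $c$ has a limit $c_*$ along the ray (Lemma \ref{lem:limit}).

\begin{theorem}\label{thm:exponent}
Consider a transversal hit of a ray along which $o$ is not conjugate to the edge.
\begin{enumerate}
\item[(a)] If $c_*=\bar c(y_0)$, the hit is nonfocal, with exponent at least $\min\{\Gamma(z):c(z)=c_*\}$. This number is at least $f$. It exceeds $f$ unless the Hessian of $c|_{Z_{y_0}}$ vanishes at some maximum point.
\item[(b)] The hit is nonfocal whenever $c_*\ge\bar c(y_0)-\delta_0$. Here $\delta_0>0$ depends only on $(Z_{y_0},k)$, on bounds for finitely many derivatives of $c$, and on positive lower bounds for $c$ and $N$. If moreover $\dim Y=0$ and $z\to z_*$ along the ray, then the exponent is at least $\Gamma(z_*)$.
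\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:const}
Let $\lambda$ and $\mu$ be constant on each fiber of $\p X$. Suppose that, up to time $T$, the rays from $o$ have only transversal, nonconjugate hits, and that no geometric continuation returns to the edge. Then \eqref{eq:concl} holds for $r<r_0+f/2$. For any $K$, these hypotheses hold with $T=Kx(o)$ once $x(o)$ is small enough.
\end{cor}

The exponent $\Gamma$ is exact, and it is attained by the wave that changes type.

\begin{theorem}\label{thm:sharp}
Let $f\ge1$ and $\lambda_0>-1$, and let $b$ be sufficiently large. Let $X$ be the exact cone over the flat torus $(\R/2\pi b\mathbb Z)^f$, with $\mu=1$ and $\lambda=\lambda_0+\delta\psi(z)$. Here $\psi$ is a Morse function, and $|\delta|$ is sufficiently small or zero.

Then from every pole $o$ exactly one $p$-ray reaches the tip, at a time $t_0$, and along it $z$ tends to a critical point $z_*$ of $c_p$. The $s$-rays that leave the tip at time $t_0$ are disjoint from $\WF^r(u_o)$ if $r<r_0+\Gamma(z_*)/2$. Their union meets $\WF^r(u_o)$ if $r>r_0+\Gamma(z_*)/2$.
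\end{theorem}

The case $\delta=0$ shows that Corollary \ref{cor:const} is optimal. For $\delta\ne0$ the gain exceeds $f/2$ at almost every pole (Remark \ref{rem:ae}). It is smaller than $f/2$ at each pole on the half-line over a minimum of $c_p$, however close the pole is to the tip. This is the failure of \cite[Theorem 1.3]{K} mentioned above.

Our last theorem allows arbitrary Lam\'e parameters, focusing, and any number of hits. Call $o$ \emph{transversal up to time $T$} if, for some $\delta>0$, every $\delta$-chain from $(0,o)$ satisfies $\bar c(y)|\eta|\le1-\delta$ wherever $x\le\delta$ and $t\le T$.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item[(a)] For almost every $o$, and every $T$ up to which $o$ is transversal, \eqref{eq:concl} holds for $r<r_0+f/2$. Every pole is transversal up to some time later than its first arrival at the edge. If $\dim Y=0$, every pole is transversal up to every time.
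\item[(b)] On an exact cone, \eqref{eq:concl} holds for every pole, every $T$, and all $r<r_0+\min(f/4,1/2)$.
\item[(c)] For $f=1$, the constant $1/4$ in (b) cannot be increased.
\end{enumerate}
\end{theorem}

We do not treat incident rays tangent to the edge. We also do not know whether (b) is optimal for $f\ge2$.

\subsection{Plan for the proof}
At frequency $1/h$ we work only in the region $x\gtrsim\rho=h^{1-\epsilon}$, where the two types of wave decouple up to $O(h^\infty)$. The rays that come closer to the edge carry a fraction $|\Theta_\rho|$ of the energy. We remove them by changing the incoming wave by an amount with that energy. Conservation of energy then controls the effect of the change, whatever happens at the edge.

Sections \ref{sec:rays} and \ref{sec:nonfocal} contain the geometry and prove Theorem \ref{thm:exponent}. Section \ref{sec:packets} constructs wave packets, in the spirit of C\'ordoba and Fefferman \cite{CF}. Section \ref{sec:main} proves Theorem \ref{thm:main}. It follows a WKB solution through logarithmically many scales, an idea taken from Anantharaman \cite{An} and Nonnenmacher and Zworski \cite{NZ}. Section \ref{sec:general} proves Theorem \ref{thm:general}(a),(b), and Section \ref{sec:sharp} proves the two optimality statements.

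\section{Bicharacteristics near the edge}\label{sec:rays}

Define the \emph{rescaled time} $\sigma$ by $d\sigma=dt/x$. In this section a prime denotes $d/d\sigma$; a dot always denotes $d/dt$. Hamilton's equations for $\frac12c^2|\vartheta|_g^2$ give
\begin{equation}\label{eq:flow}
\begin{gathered}
x'=c^2\xi x,\qquad y',\eta'=O(x),\qquad \xi'=c^2|\zeta|^2+O(x),\\
z'=c^2\zeta^\sharp+O(x),\qquad \zeta'=-c^2\xi\zeta-d_z\log c+O(x),
\end{gathered}
\end{equation}
where $\zeta'$ is a covariant derivative in the fiber. On $\Sigma$ we also have
\begin{equation}\label{eq:shell}
\xi^2+|\eta|^2+|\zeta|^2=c^{-2}+O(x),\qquad \frac{d}{dt}(x\xi)=1-c^2|\eta|^2+O(x).
\end{equation}
In particular $x,y,\eta$ are Lipschitz in $t$. The $\sigma$-integral of an $O(x)$ term is bounded by a multiple of the elapsed time.

\begin{lemma}\label{lem:pass}
Let $K$ be a compact subset of $\{\bar c(y)|\eta|<1\}$. There are $\nu,x_1,\delta_1>0$ such that every $\delta_1$-chain in $\{x\le x_1,\ (y,\eta)\in K\}$ has the following properties.
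\begin{enumerate}
\item[(i)] If $\xi\le-2\nu$ at some point, then $\xi\le-\nu$ at all earlier points.
\item[(ii)] If $\xi\ge2\nu$ at some point, then $\xi\ge\nu$ at all later points.
\item[(iii)] The chain spends a bounded rescaled time in $\{|\xi|\le2\nu\}$, and in each shell $\{\rho\le x\le2\rho\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:flow} and \eqref{eq:shell}, $\xi'=1-c^2|\eta|^2-c^2\xi^2+O(x)$. For small $\nu$ and $x_1$ this is at least $\nu$ wherever $|\xi|\le3\nu$. Taking $\delta_1\ll\nu$ gives the statements about $\xi$. The last statement follows from $(\log x)'=c^2\xi$.
\end{proof}

We always take $C_0$ in \eqref{eq:tube} so large that $\xi\le-2\nu$ on the tube. Thus $|\dot x|$ is bounded below there.

\begin{lemma}\label{lem:limit}
At a transversal hit, $\zeta\to0$, $c\to c_*$ and $\xi\to-N_*$, where $N_*=(c_*^{-2}-|\eta_0|^2)^{1/2}$. The limit points of $z$ form a connected set of critical points of $c|_{Z_{y_0}}$.
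\end{lemma}

\begin{proof}
The equation for $\xi$ shows that $\xi$ converges and that $\int^\infty|\zeta|^2d\sigma<\infty$. Since $\zeta'$ and $\zeta''$ are bounded, $\zeta$ and $\zeta'$ tend to $0$. Now use \eqref{eq:shell} and the equation for $\zeta$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\gamma$ have a transversal hit at time $t_0$, and let $\epsilon_0$ be small. Consider $\delta_j$-chains, $\delta_j\to0$, that start at points tending to $\gamma(t_0-\epsilon_0)$ and last until $t_0+\epsilon_0$. A subsequence converges for $t\ne t_0$ to $\gamma$, followed by a ray of the same type that leaves the edge at time $t_0$ with the same $(y_0,\eta_0)$.

If $c$ is constant on the fibers near $y_0$, then the two rays meet $Z_{y_0}$ at the endpoints of a geodesic of length $\pi$.
\end{lemma}

The outgoing rays obtained in this way, maximally extended, are the geometric continuations of $\gamma$.

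\begin{proof}
The chains stay in the region of Lemma \ref{lem:pass} and converge to $\gamma$ for $t<t_0$. By \eqref{eq:shell}, $x\xi\ge C^{-1}(t-t_0)-o(1)$ for $t\ge t_0$. The first claim follows from the Arzel\`a--Ascoli theorem and the Lipschitz bounds for $x,y,\eta$.

In the second claim $d_zc=O(x)$. Fix $0<\epsilon\ll\beta\ll1$ and consider the times $|t-t_0|\le\epsilon$. While $\xi\le-\nu$ we have $|\zeta|'\ge c^2\nu|\zeta|-O(x)$. So until $|\zeta|$ first reaches $\beta$, we have $\int|\zeta|\,d\sigma=O(\beta)$, and $z$ moves by $O(\beta)$.

From that moment, on bounded intervals of rescaled time, a subsequence converges to a solution of \eqref{eq:flow} at $x=0$. Such a solution has $(\xi,|\zeta|)=N(-\cos\alpha,\sin\alpha)$ with $\alpha'=c^2N\sin\alpha$, and $z$ runs along a geodesic with arclength $\alpha$. It passes from $\alpha=O(\beta)$ to $\pi-O(\beta)$ in finite rescaled time. Afterwards $|\zeta|'\le-c^2\nu|\zeta|+O(x)$, so $z$ again moves by $O(\beta)$. Let $\beta\to0$.
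\end{proof}

\section{Nonfocal hits and their exponents}\label{sec:nonfocal}

On a tube, define the geometric spreading $\cJ$ by $dg=\cJ\,dt\,d\theta$. With $S=\Hess_{g_c}\phi$ and $\mathcal R$ the Jacobi operator of $g_c$,
\begin{equation}\label{eq:riccati}
\dot S+S^2+\mathcal R=0,\qquad \frac d{dt}\log(c^{-n}\cJ)=\tr S .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Let $\beta>0$ be small and put $\ell=x/(c_*^2N_*)$. Lengths and covariant derivatives refer to $g_c$.

\emph{Step 1: the tube is nearly radial.} We claim that if $\delta_0$ is small in terms of $\beta$, then on a sufficiently small tube
\begin{equation}\label{eq:slow}
x+|y-y_0|+|\eta-\eta_0|+|\zeta|+|\xi+N_*|+|c-c_*|+|d_zc|\le\beta,\qquad H\ge-\beta .
\end{equation}
Let $N_0=\min N$ and suppose $N_*\le N_0+\delta$. Take $t_1$ so near $t_0$, and $D$ so small, that the $O(x)$ terms and the variation of $(y,\eta)$ are much smaller than $\delta$.

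Where $-N_0+\delta\le\xi\le0$, \eqref{eq:shell} gives $|\zeta|^2\ge N_0\delta/2$. A ray entering this region therefore reaches its closest approach in bounded rescaled time. So for large $C_0$ we have $\xi\le-N_0+\delta$ on the tube. Also $\xi\ge-N_*-\delta$, because this holds at $t_1$ with room to spare and $\xi'\ge-O(x)$.

Hence $\int|\zeta|^2d\sigma=O(\delta)$ along each ray of the tube. As $\zeta'$ is bounded, $|\zeta|=O(\delta^{1/3})$. Now \eqref{eq:shell} gives $N\le N_0+O(\delta^{2/3})$. By Taylor's formula, where $N$ is nearly minimal its gradient is small and its Hessian is nearly nonnegative. This proves \eqref{eq:slow}. In case (a), $\beta$ may be taken arbitrarily small.

\emph{Step 2: the curvature bound.} The curvature tensor of $dx^2+dy^2+x^2k$ annihilates $\p_x$ and $\p_y$. The formula for a conformal change of metric, together with \eqref{eq:slow}, therefore gives
\[
x^2\mathcal R=c^2\Hess_k\log c+O(\beta).
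\]
Here Hessians on the fiber are extended by zero in the orthogonal directions. Since $H=-(cN)^{-2}\Hess_k\log c+O(\beta)$, we obtain
\begin{equation}\label{eq:jacobi}
\ell^2\mathcal R=-H+O(\beta),\qquad \dot\ell=-1+O(\beta).
\end{equation}

For a normal Jacobi field $V$, put $q=\ell\langle\dot V,V\rangle/|V|^2$ and $q_1=\ell|\dot V|/|V|\ge|q|$. Then
\begin{equation}\label{eq:q}
\ell\dot q=\dot\ell q+q_1^2-2q^2+\ell^2\langle\ddot V,V\rangle/|V|^2 .
\end{equation}
When $-\frac34\le q\le-\frac14$, this is at least $-q-q^2-O(\beta)\ge\frac18$. So the inequality $q>-\frac14$ persists once it holds. It holds just after any zero of $V$.

On the hitting ray $\int dt/\ell=\infty$. Thus either $q>-\frac14$ eventually, or $q<-\frac34$ at all late times. In the second case $V=O((t_0-t)^{1/2})$, which is excluded for nonzero fields vanishing at $o$. By compactness, after increasing $t_1$ we have $q>-\frac14$ at $t_1$ for all such fields. After shrinking $D$ the same holds for all $\theta\in D$, and hence on the whole tube.

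So the tube is immersed and $S\ge-1/(4\ell)$. This implies \eqref{eq:nonfocal}.

\emph{Step 3: the rays do not cross.} Suppose that two distinct rays of the tube meet. On both, $dy/dx=-\eta_0^\sharp/N_*+O(\beta)$. Integrating back from the meeting point, we find $y_*$ such that both rays make an angle $O(\beta)$ with $-\mathcal V$, where
\[
\mathcal V=x\p_x+(y-y_*)\cdot\p_y .
\]
Along them $|\mathcal V|=\ell(1+O(\beta))$ and $\nabla\mathcal V=\mathrm{Id}+O(\beta)$.

Write the second ray as $\exp V(t)$, with $V$ normal to the first. As long as $|V|/\ell\le\beta^{1/2}$, comparison with the direction of $\mathcal V$ gives
\begin{equation}\label{eq:Vdot}
\dot V=-V/\ell+O(\beta).
\end{equation}
The geodesic equation in Fermi coordinates gives
\[
\ell(\ddot V+\mathcal RV)=O\big((|V|/\ell+|\dot V|)^2\big).
\]
This adds only $O(\beta^{1/2})(1+q_1)$ to \eqref{eq:q}, so $q>-\frac14$ still persists. It holds at $t_1$ if $D$ is small, since $V$ is then close to a Jacobi field vanishing at $o$.

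At $|V|/\ell=\beta^{1/2}$, however, \eqref{eq:Vdot} would give $q=-1+O(\beta^{1/2})$. So this value is never reached, and
\begin{equation}\label{eq:growth}
|V|/\ell<\beta^{1/2},\qquad \ell\frac d{dt}\log\big(|V|/\ell\big)\ge\frac12
\end{equation}
throughout. In particular $V$ does not vanish, a contradiction. The hit is therefore nonfocal.

\emph{Step 4: the exponent.} Put $\hat S=\ell S$ and $B=(\frac14+H)^{1/2}-\frac12$, so that $B+B^2=H$ and $\tr B=\Gamma-f$. By \eqref{eq:riccati} and \eqref{eq:jacobi}, after a bounded rescaled time $\hat S$ is bounded independently of $\beta$. Also $\ell\dot B=O(\beta)$. So $\Delta=\hat S-B$ satisfies
\[
\ell\dot\Delta=-\Delta-\tfrac12\big((\hat S+B)\Delta+\Delta(\hat S+B)\big)+O(\beta).
\]
Since $\hat S+B\ge-\frac12$, this equation contracts the Hilbert--Schmidt norm at rate at least $\frac12$. Hence $\hat S=B+O(\beta)+O(x^{1/3})$.

In case (a), let $\Gamma_0$ be the minimum in the statement. As $\beta\to0$, \eqref{eq:slow} confines $z$ to arbitrarily small neighborhoods of the maximum set of $c$. For any $\epsilon>0$, \eqref{eq:riccati} then gives $\cJ\gtrsim x^{f-\Gamma_0+\epsilon}$ on a small tube.

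Each ray of $\Theta_\rho$ spends a time $\gtrsim\rho$ in the part of the tube where $2C_0\rho\le x\le4C_0\rho$. This shell has volume $O(\rho^{f+1})$. By Step 3,
\begin{equation}\label{eq:volume}
|\Theta_\rho|\lesssim\rho^f\big/\inf\{\cJ:2C_0\rho\le x\le4C_0\rho\}.
\end{equation}
This proves (a), because $H\ge0$ at a maximum of $c$.

Now let $\dim Y=0$. Then every ray of the tube makes an angle $O(\beta)$ with $-x\p_x$. So \eqref{eq:growth} holds for any two of its rays, whether or not they meet. Take the first to be the hitting ray. Then \eqref{eq:growth} and the equation for $\ddot V$ give
\[
\int\big(|V|/\ell+|\dot V|\big)\,\frac{dt}\ell\le C .
\]
Thus the difference of the operators $\ell^2\mathcal R$ on the two rays has bounded integral against $dt/\ell$. By the contraction above, so does the difference of the operators $\hat S$. Writing $\cJ_0(x)$ for the spreading along the hitting ray, we get
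\begin{equation}\label{eq:J0}
\cJ\asymp\cJ_0(x)\quad\text{on the tube},\qquad \cJ_0(x)=x^{f-\Gamma(z_*)+o(1)} .
\end{equation}
The second formula holds because, by Lemma \ref{lem:limit}, the errors $O(\beta)$ tend to zero along the hitting ray, so that $\hat S\to B(z_*)$. Together with \eqref{eq:volume} this proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:const}, assuming Theorem \ref{thm:main}]
The first claim follows from Theorem \ref{thm:exponent}(a) with $H=0$.

During the time $Kx(o)$, the variables $x,y,\eta$ change by $O(x(o))$. A ray that reaches the edge in this time has $|\xi|\gtrsim1/K$ somewhere. It is therefore uniformly transversal, and by Lemma \ref{lem:pass} its continuations do not return.

Since $\xi'\ge-O(x)$ and $\xi\to-N_*$, we have $|\zeta|^2=O(x(o))$ on the entire ray. So \eqref{eq:jacobi} holds from $t=0$ onward. A Jacobi field vanishing at $o$ then has $q>-\frac14$ throughout, and $|V|\gtrsim(t_0-t)^{1/3}$ near the hit.
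\end{proof}

\section{Wave packets}\label{sec:packets}

Around a point $(\bar t,\bar x,\bar y,\bar z)$ we use the coordinates
\[
\big((t-\bar t)/\bar x,\ (x-\bar x)/\bar x,\ (y-\bar y)/\bar x,\ z-\bar z\big)
\]
on a ball of fixed radius, together with an orthonormal frame. Away from the edge we use ordinary charts. In these charts the operators $\bar x^2P$ have coefficients bounded in $C^\infty$, and their two speeds are uniformly separated. Frequency $1/h$ corresponds to the semiclassical parameter $\hbar=h/\bar x$.

Fix $\chi_0\in C_c^\infty(\R^{2n+2})$ equal to $1$ on the unit ball. For $\varrho\in\Sigma$ with $\frac14\le\tau\le4$, let $Q_\varrho$ be the $\hbar$-quantization of $\chi_0((\,\cdot-\varrho)/\hbar^{1/3})$ in the chart centered at $\varrho$. A \emph{packet at $\varrho$} is a section $Q_\varrho G$, and its \emph{size} is $\|G\|$. Norms without a subscript are $L^2$ norms.

Suppose that $F$ is supported in a chart and microlocalized within $\hbar^{2/5}$ of a set $\Lambda\subset\Sigma$. A partition of unity writes $F$, up to $O(\hbar^\infty)$, as a sum of packets at points of $\Lambda$, each of size $O(\|F\|)$. There are at most $\hbar^{-C}$ of them. There are boundedly many if $\Lambda$ has diameter $O(\hbar^{1/3})$.

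\begin{lemma}\label{lem:packet}
There are $\sigma_0,C>0$ such that the following holds for small $\hbar$. Let $I$ be the forward, or the backward, ray segment from $\varrho$ of duration $\sigma_0x(\varrho)$. There is a smooth $v$, linear in $G$, supported and microlocalized within $C\hbar^{1/3}$ of $I$, such that
\[
Pv=Q_\varrho G-\sum_{i\le C}Q_{\varrho_i}G_i+O(\hbar^\infty)\|G\|.
\]
The points $\varrho_i$ have the type of $\varrho$ and lie within $C\hbar^{1/3}$ of the other end of $I$. Moreover
\[
\|G_i\|\le C\|G\|,\qquad h^{-1}\|v\|+\|\p_tv\|+\|\nabla v\|\le Cx(\varrho)\|G\| .
\]
\end{lemma}

\begin{proof}
We work in the chart and treat the forward case. The characteristics of $P$ have constant multiplicity. By Taylor's decoupling \cite{Ta}, composition with elliptic matrix pseudodifferential operators makes $\hbar^2P$ block diagonal near $I$, up to $O(\hbar^\infty)$. One block is elliptic. The other is
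\[
(\hbar D_t+c|\hbar D|)\,\mathrm{Id}+\hbar R,
\]
with $R$ a matrix operator of order zero in the space variables.

The propagator of this block is bounded on $L^2$. By Egorov's theorem for symbols varying on the scale $\hbar^{1/3}$ \cite[Chapter 11]{Zw}, it moves microsupports along the rays to within $C\hbar^{1/3}$. Duhamel's formula thus gives a forward solution $\tilde v$ of $P\tilde v=Q_\varrho G+O(\hbar^\infty)$, microlocalized within $C\hbar^{1/3}$ of the ray. The source lasts for a time $O(\hbar^{1/3})$, so the energy norm of $\tilde v$ is $O(\hbar^{1/6})\|G\|$ at each time.

Cut $\tilde v$ off at the end of $I$ by a function $\chi(t)$ that drops from $1$ to $0$ in time $\hbar^{1/3}$. Then $\|[P,\chi]\tilde v\|\le C\|G\|$. By ellipticity this commutator is microlocalized within $\hbar^{2/5}$ of $\Sigma$, so it is a bounded sum of packets. A spatial cutoff at distance $C\hbar^{1/3}$ from $I$ costs only $O(\hbar^\infty)$. All constants are uniform over the charts, and undoing the scaling gives the stated bounds.
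\end{proof}

Apply the lemma to the new packets, and continue in this way. We call this \emph{transporting} the packet. It produces a tree whose branches are chains, with one jump of length $O(\hbar^{1/3})$ per generation. The sizes in generation $j$ add up to at most $C^j\|G\|$.

We shall transport only for a bounded time, within a region $x\gtrsim\rho$ with $h/\rho$ small, and in situations where Lemma \ref{lem:pass} applies whenever $x$ is small. By induction on the generation, each branch then makes boundedly many steps in each dyadic shell. Therefore
\begin{equation}\label{eq:tree}
\text{the total jump is }O\big((h/\rho)^{1/3}\big),\quad\text{and there are }O(\log(1/\rho))\text{ generations.}
\end{equation}
In particular $\tau$ stays in $[\frac14,4]$ if it starts in $[\frac12,2]$. When $\rho=h^{1-\epsilon}$, the total size is polynomial in $1/h$ and the total error is $O(h^\infty)$.

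\section{Diffraction of the fundamental solution}\label{sec:main}

In this section we prove Theorem \ref{thm:main}.

\subsection{Reduction to a single tube}
For small $t$, geometrical optics represents each column of $L^{-1/2}\sin(tL^{1/2})\delta_o$ as a sum of classical Lagrangian distributions \cite{DH,Ta}. A partition of unity in $\theta$ splits the column into a smooth solution and finitely many solutions $u$. Each $u$ is associated with one type, one sign of $\tau$, and a small compact set of directions. The Lagrangian description of $u$ remains valid while its rays stay in $X^\circ$.

We therefore need only consider directions in a small neighborhood $D$ of a hitting direction. By complex conjugation we may take $\tau>0$. Increase $t_1$, so that $\phi$ is defined a little before that time. Near $t=t_1$, modulo a smooth solution,
\[
u=\int_1^\infty e^{i\tau(\phi-t)}\tau^{(n-3)/2}a\,d\tau,\qquad a\sim\sum_{j\geq0}\tau^{-j}a_j .
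\]
The $a_j$ are independent of $t$ and $\tau$, and are supported on rays from a compact subset of $D$.

Let $\varphi\in C_c^\infty((\frac12,2))$ be nonnegative and generate a dyadic partition of unity. Put $u_h=h^{n/2-1}\varphi(-hD_t)u$, which solves $Pu_h=0$. Let $A$ be a compactly supported pseudodifferential operator of order zero on $(0,T)\times X^\circ$, microsupported off $\cG_o$. On $\Sigma$, $|\tau|$ is comparable to the full frequency. By Littlewood--Paley summation it is therefore enough to show that
\begin{equation}\label{eq:goal}
\|A\,h\p_tu_h\|=O(h^{\kappa'/2})\qquad\text{for every }\kappa'<\kappa .
\end{equation}

\subsection{Geometrical optics down to the edge}
With $\mathsf l$ the principal symbol of $L$, write
\[
e^{-i\tau\phi}(L-\tau^2)e^{i\tau\phi}=\tau^2(\mathsf l(d\phi)-1)-i\tau\mathcal K+L .
\]
We extend the $a_j$ to $\Omega$ by the transport equations
\begin{equation}\label{eq:transport}
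(\mathsf l(d\phi)-1)a_{j+1}-i\mathcal Ka_j+La_{j-1}=0 .
\end{equation}

\begin{lemma}\label{lem:wkb}
On $\Omega$, for $\theta$ in a compact subset of $D$,
\[
|\nabla^l\phi|\le C_l\,x^{1-l}\quad(l\ge1),\qquad |\nabla^la_j|\le C_{jl}\,x^{-j-l}\cJ^{-1/2}\quad(j,l\ge0).
\]
\end{lemma}

\begin{proof}
The $l$-th derivatives of the curvature of $g_c$ are $O(x^{-2-l})$. Comparison in \eqref{eq:riccati} gives $S\le C/x$. With \eqref{eq:nonfocal}, this is the bound on $\nabla^2\phi$.

Since $|\dot x|$ is bounded below, along a ray we have
\begin{equation}\label{eq:gronwall}
\dot F\le\frac{l|\dot x|}{2x}F+Cx^{-1-d},\quad d>\frac l2\qquad\Longrightarrow\qquad F\le C'x^{-d}.
\end{equation}
Differentiate $|\nabla\phi|^2=1$ a total of $l\ge3$ times. This expresses $\nabla_{\dot\gamma}\nabla^l\phi$ as a sum of $l$ terms, in each of which $-S$ acts on one index of $\nabla^l\phi$, and a remainder. The remainder involves only curvature and lower derivatives of $\phi$, so it is $O(x^{-l})$ by induction. By \eqref{eq:nonfocal}, we may apply \eqref{eq:gronwall} to $F=|\nabla^l\phi|$ with $d=l-1$.

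Let $\Pi$ be the orthogonal projection onto $\ker(\mathsf l(d\phi)-1)$. Equation \eqref{eq:transport} determines $(1-\Pi)a_j$ algebraically from the earlier amplitudes, with the required bounds. The operator $\Pi\mathcal K\Pi$ has scalar principal part $2\nabla_{\dot\gamma}$. It is skew-symmetric in $L^2(dg)$, because $L$ is symmetric. Hence $a^\flat=\Pi a_j$ solves
\[
\nabla_{\dot\gamma}a^\flat+\tfrac12(\p_t\log\cJ)\,a^\flat+\mathcal Sa^\flat=R_j ,
\]
with $\mathcal S$ a skew-adjoint matrix. The $l$-th derivatives of $\mathcal S$ and of $\p_t\log\cJ$ are $O(x^{-1-l})$. We have $R_0=0$, and by induction $|\nabla^lR_j|\lesssim x^{-1-j-l}\cJ^{-1/2}$.

It follows that $\cJ^{1/2}|a_0|$ is constant along rays. For $j+l\ge1$, differentiate $l$ times, using $g$ on the values of $a^\flat$ and $g_c$ on the derivative indices. By induction on $l$, \eqref{eq:gronwall} applies to $F=\cJ^{1/2}|\nabla^la^\flat|$ with $d=j+l$.
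\end{proof}

For a large integer $j_0$, set
\[
v_h=h^{-1/2}\int\varphi(\tau)\tau^{(n-3)/2}e^{i\tau(\phi-t)/h}\sum_{j\le j_0}(h/\tau)^ja_j\,d\tau .
\]
Let $\rho=h^{1-\epsilon}$. We call a term \emph{negligible} if it is $O(h^K)$, with $K$ as large as we like when $j_0$ is large. Note that $\cJ^{\pm1}\lesssim x^{-C}$, by \eqref{eq:riccati}. The Cauchy data of $u_h-v_h$ at $t_1$ are negligible. So is the effect, for $t\geq t_1$, of cutting $v_h$ off at the early end of the tube.

Let $\chi_1$ be a smooth function of $x/m(\theta)$ that rises from $0$ to $1$ on $[2C_0,3C_0]$. Let $\chi_2$ be a smooth function of $x/\rho$ that rises from $0$ to $1$ on $[1,2]$. Both satisfy $|\nabla^l\chi_i|\le C_lx^{-l}$. Indeed, from a point of $\operatorname{supp}d\chi_1$ the ray reaches a simple zero of $\xi$ in bounded rescaled time. So $m/x$ is there a uniformly smooth function of the point and of $d\phi$, in the charts of Section \ref{sec:packets}.

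By Lemma \ref{lem:wkb}, up to a negligible error,
\begin{equation}\label{eq:sources}
P(\chi_1\chi_2v_h)=F_1+F_2,\qquad F_1=\chi_2[L,\chi_1]v_h,\qquad F_2=[L,\chi_2]\chi_1v_h .
\end{equation}
In each chart, $F_1$ and $F_2$ are Lagrangian states with uniformly smooth phase. They are therefore sums of packets at points of the rays $\gamma_\theta$.

\subsection{Rays that leave the tube}
Transport the packets of $F_1$ forward until they pass time $T$. Each starts where $x\geq\rho$ and $x\le3C_0m(\theta)$. Its chains therefore reach $\xi\ge2\nu$ in boundedly many steps. By Lemma \ref{lem:pass} they stay in $x\gtrsim\rho$ until time $t_0+\epsilon_0$.

If $D$ and $h$ are small, the chains then keep a fixed distance from the edge until time $T$. Otherwise Lemma \ref{lem:cont} would yield a geometric continuation that returns to the edge.

So \eqref{eq:tree} applies. We obtain $w_1$, vanishing near $t=t_1$, with $Pw_1-F_1$ negligible for $t\le T$. The total jumps of the chains tend to zero with $h$. By the definition of $\cG_o$, for small $h$ they avoid a fixed neighborhood of the microsupport of $A$. Therefore
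\begin{equation}\label{eq:geom}
A\,h\p_t(\chi_1\chi_2v_h-w_1)\ \text{ is negligible.}
\end{equation}

\subsection{Rays that come within $\rho$ of the edge}
The source $F_2$ is supported in $\rho\le x\le2\rho$, on rays of $\Theta_\rho$. Each ray spends a time $O(\rho)$ there. Lemma \ref{lem:wkb} and the formula $dg=\cJ\,dt\,d\theta$ give
\[
\|F_2\|^2\lesssim(h\rho)^{-2}\rho\,|\Theta_\rho| .
\]

Transport the packets of $F_2$ \emph{backward}, until they pass time $t_1$. By Lemma \ref{lem:pass}, $x$ grows geometrically along every branch. We obtain $w_2$, vanishing for $t\ge t_0+\epsilon_0$, with $Pw_2-F_2$ negligible for $t\ge t_1$.

Only boundedly many generations meet $\{x\le2\rho\}$, and there $\hbar\asymp h^\epsilon$. We use Lemma \ref{lem:packet} and sum the squares over a cover by charts with bounded overlap. Up to negligible terms this gives
\[
\|\p_tw_2\|_{L^2(x\le2\rho)}\lesssim h^{-C\epsilon}\rho\,\|F_2\|,
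\]
with $C$ independent of $\epsilon$.

Let $\mathcal E(w)=\|\p_tw(t)\|^2+\|L^{1/2}w(t)\|^2$. Integrating $\frac d{dt}\mathcal E(w_2)=2\operatorname{Re}\langle Pw_2,\p_tw_2\rangle$ from the future, we get for $t\ge t_1$
\begin{equation}\label{eq:energy}
h^2\mathcal E(w_2)\lesssim h^{2-C\epsilon}\rho\,\|F_2\|^2\lesssim h^{-C\epsilon}|\Theta_\rho| ,
\end{equation}
again up to negligible terms.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The section $\chi_1\chi_2v_h-w_1-w_2$ is smooth and compactly supported in $X^\circ$ at each time. It thus lies in the domain of $L$, whichever extension was chosen. It solves the equation on $[t_1,T]$ up to a negligible error.

Its difference from $u_h$ has the Cauchy data of $w_2$ at $t_1$, up to a negligible error. By the energy estimate, this difference obeys \eqref{eq:energy} on all of $[t_1,T]$. Combining this with \eqref{eq:geom} and \eqref{eq:energy}, we find
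\[
\|A\,h\p_tu_h\|\lesssim h^{-C\epsilon}|\Theta_{h^{1-\epsilon}}|^{1/2}+h^K .
\]
Taking $D$ and $\epsilon$ small proves \eqref{eq:goal}.
\end{proof}

\section{Arbitrary Lam\'e parameters}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
Let $o$ be transversal up to time $T$, and let $\varrho\in\Sigma\setminus\cG_o$ have $0<t<T$. Choose a ball $O\ni o$, a number $\delta>0$, and an operator $A$ elliptic at $\varrho$, so that the $\delta$-chains from $\{0\}\times\bar O$ are uniformly transversal and avoid a neighborhood of the microsupport of $A$. Consider the uniformly bounded operators
\[
K_h=A\,e^{-it\sqrt L}\varphi(h\sqrt L)\,1_O .
\]

Cut the solution $e^{-it\sqrt L}\varphi(h\sqrt L)1_OG$ off so that it vanishes near $t=0$. The resulting source is a sum of packets on rays from $\bar O$, linear in $G$, up to $O(h^\infty)$. Transport these forward, stopping a branch when it passes $T$ or reaches $x\le\rho=h^{1-\epsilon}$. By \eqref{eq:tree}, $A$ annihilates the approximate solution so constructed, up to $O(h^\infty)$. Hence $K_hG$ is, up to $O(h^\infty)\|G\|$, a bounded linear function of the sum of the packets stopped at $x\asymp\rho$.

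These packets lie in $O(\rho^{-(n-f)})$ charts, since $\dim(\R\times Y)=n-f$. In each chart their frequencies are $O(h^{-\epsilon})$. Up to $O(h^\infty)$ they thus belong to a fixed space of dimension $O(h^{-(n-f)-C\epsilon})$. So all but this many singular values of $K_h$ are $O(h^\infty)$. The trace norm of $K_h$ is polynomially bounded, by interior elliptic regularity. Therefore
\[
\int_O\|h^{n/2}K_h\delta_{o'}\|^2\,do'=h^n\|K_h\|_{\rm HS}^2\lesssim h^{f-C\epsilon}.
\]
The same holds for negative frequencies. Dyadic summation gives
\begin{equation}\label{eq:mean}
\int_O\|Au_{o'}\|_{H^r}^2\,do'<\infty\qquad(r<r_0+f/2).
\end{equation}
Countably many choices of $(T,O,A)$ suffice, which proves the first claim.

If $\dim Y=0$ there is no variable $\eta$, and transversality is automatic. In general, a ray that reaches the edge at the first arrival time is a shortest $p$-ray from $o$ to the edge. Vary it by the flow of $\p_{y_i}$, cut off near $Z_{y_0}$. The first variation of its length is $\eta_{0,i}$, so $\eta_0=0$. Chains with total jump tending to zero that approach the edge by that time accumulate on such rays. Since $\eta$ is Lipschitz up to the jumps, $o$ is transversal up to a slightly later time.
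\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
We use the restriction theorem of Burq, G\'erard and Tzvetkov \cite{BGT}, in its form for quasimodes \cite{Tc}. Let $I\subset O$ be a compact smooth curve, let $\Delta$ be the Laplacian of a smooth metric, and let $d>\max(\frac14,\frac{n-2}2)$. Then for $|\tau|\ge1$,
\[
\|F\|_{L^2(I)}\le C|\tau|^d\big(\|F\|_{L^2(O)}+|\tau|^{-1}\|(\Delta+\tau^2)F\|_{L^2(O)}\big).
\]
The same estimate holds with $\tau^2-L$ in place of $\Delta+\tau^2$. To see this, split $F$ by quantizations of the two eigenprojections of $\mathsf l$. On each part, $-L$ acts as the scalar Laplacian of $g_{c}$, modulo terms of first order.

Take $I$ to be a segment of the radial half-line through $o$. Letting $L$ act on the pole, we have
\[
(\p_t^2+L_{o'})Au_{o'}=[\p_t^2,A]u_{o'} .
\]
The right side satisfies \eqref{eq:mean} with $r-1$ in place of $r$. Take the Fourier transform in $t$ and apply the restriction estimate in $o'$. This gives $Au_{o'}\in H^{r-d}$ for almost every $o'\in I$.

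The cone is invariant under dilations, so $u_o$ is a multiple of a dilate of $u_{o'}$. Choosing $o'$ close to $o$ shows that $\varrho\notin\WF^{r-d}(u_o)$. Finally, $n=f+1$, and $f/2-\max(\frac14,\frac{f-1}2)=\min(\frac f4,\frac12)$.
\end{proof}

\section{Sharpness and mode conversion}\label{sec:sharp}

We first prove Theorem \ref{thm:sharp}. Write $L_\delta$ and $P_\delta$ for the operators, and put $\omega=(\lambda_0+2)^{-1/2}<1$. On the cone over a flat torus, $\Ric$ vanishes on $\p_x$ and equals $-(f-1)x^{-2}$ on vectors tangent to the fiber. The Weitzenb\"ock formula gives
\[
L_\delta=\nabla^*\nabla-\Ric+\dv^*(\lambda+1)\dv .
\]
Thus the quadratic form dominates $\|\nabla u\|^2$, and its domain is independent of $\delta$. By scaling we take $x(o)=1$.

\subsection{The upper bound}
A shortest path from $o$ to the tip is a hitting $p$-ray. On any hitting ray $\xi$ increases, so $-\max N\le\xi\le-\min N$ throughout. For small $\delta$, \eqref{eq:slow} therefore holds on the whole ray. As in the proof of Corollary \ref{cor:const}, $o$ is not conjugate to the edge.

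The arguments of Section \ref{sec:nonfocal} apply with $t_1$, $C_0$ and the size of $D$ independent of $\delta$ and $o$. By \eqref{eq:growth} the hitting ray is unique. By Lemma \ref{lem:limit} and the Morse condition $z$ converges; if $\delta=0$ it is constant. No ray returns to the tip, by \eqref{eq:shell}. The $s$-wave from $o$ arrives only at $t=1>t_0$. Theorems \ref{thm:main} and \ref{thm:exponent}, with $T=t_0+\epsilon_0<1$, now give the asserted regularity.

\subsection{Conversion in the unperturbed cone}
Put $\Lambda=b^{-2}$ and consider the fields
\[
e^{iz_1/b}\big(\mathsf a(x)\p_x+ib^{-1}\mathsf b(x)\,x^{-1}\p_{z_1}\big).
\]
Here primes denote $d/dx$. Put
\[
\mathsf d=\mathsf a'+(f\mathsf a-\Lambda\mathsf b)/x,\qquad \mathsf w=\mathsf b'+(\mathsf b-\mathsf a)/x .
\]
On one-forms $L_0=\omega^{-2}dd^*+d^*d-2\Ric$, so the equation $L_0u=u$ becomes
\begin{equation}\label{eq:ode}
-\frac{\mathsf d'}{\omega^2}-\frac{\Lambda\mathsf w}x=\mathsf a,\qquad
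-\frac{\mathsf d}{\omega^2x}-\mathsf w'-\frac{(f-1)\mathsf w}x+\frac{2(f-1)\mathsf b}{x^2}=\mathsf b .
\end{equation}

By the standard asymptotic theory \cite{CL}, there is a basis of solutions $Y_p^\pm,Y_s^\pm$, continuous in $\Lambda\ge0$, with full expansions at infinity beginning with
\[
Y_p^\pm\sim x^{-f/2}e^{\pm i\omega x}(1,0),\qquad Y_s^\pm\sim x^{-f/2}e^{\pm ix}(0,1).
\]
The point $x=0$ is a regular singular point, and for $\Lambda=0$ its exponents are $1,1,-f,-f$. Call a solution \emph{regular} if it belongs to the two-dimensional space associated with the exponents near $1$. This space depends continuously on small $\Lambda$. Regular solutions are $O(x^{1/2})$, with derivative $O(x^{-1/2})$. Near the tip they therefore lie in the form domain.

\begin{lemma}\label{lem:ode}
For small $\Lambda>0$ there is a regular solution of the form
\[
Y_{\rm reg}=Y_p^-+c_+Y_s^++c_-Y_s^- .
\]
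\end{lemma}

\begin{proof}
We first show that no nonzero regular solution lies in the span of $Y_p^\pm$. By continuity it suffices to take $\Lambda=0$. With $\mathcal B=-\p_x^2-fx^{-1}\p_x+fx^{-2}$, the system \eqref{eq:ode} then reads
\[
\mathcal B\mathsf a=\omega^2\mathsf a,\qquad(\mathcal B-1)\mathsf b=x^{-1}\big((\omega^{-2}-1)\mathsf d+2\mathsf a/x\big).
\]
If $\mathsf a=0$, the solution lies in the span of $Y_s^\pm$. Otherwise, with $d=(f+1)/2$, we may take
\[
\mathsf a=x^{1-d}J_d(\omega x),\qquad \mathsf d=\omega x^{1-d}J_{d-1}(\omega x).
\]

Suppose that the solution lies in the span of $Y_p^\pm$, so that $\mathsf b,\mathsf b'=O(x^{-f/2-1})$. Pair the second equation with $x^{1-d}J_d(x)$, using the measure $x^fdx$. The boundary terms vanish, so the left side gives zero. By the Weber--Schafheitlin integrals \cite[\S13.42]{Wa}, the right side gives
\[
(\omega^{-2}-1)\,\omega\int_0^\infty J_d(x)J_{d-1}(\omega x)\,dx+2\int_0^\infty J_d(x)J_d(\omega x)\frac{dx}x
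=(\omega^{-2}-1)\,\omega^d+\frac{\omega^d}d>0 .
\]
This is a contradiction.

For $\Lambda>0$, Green's form is nondegenerate on the solutions of \eqref{eq:ode}. Evaluation at $x=0$ shows that the regular space is its own orthogonal complement. Evaluation at infinity shows that the spans of $Y_p^\pm$ and of $Y_s^\pm$ are orthogonal. Taking complements, the regular space also meets the span of $Y_s^\pm$ trivially. The coefficients of $Y_p^\pm$ in a regular solution can therefore be prescribed freely.
\end{proof}

Fix such a $\Lambda$. Let $\Psi_p$ and $\Psi_0^\pm$ be the fields given by $Y_p^-$ and $Y_s^\pm$, cut off so that they vanish for $x\le1$.

Since $\mu=1$, the phases $\pm x$ solve the eikonal equation for $s$-waves for every $\delta$. The operator $\Pi\mathcal K\Pi$ is $\pm(2\p_x+f/x)$, so the transport equations can be solved in descending powers of $x$. Borel summation extends $\Psi^\pm_0$ to a family $\Psi^\pm_\delta$ with the same leading term, such that $(L_\delta-1)\Psi_\delta^\pm$ is Schwartz and depends continuously on $\delta$.

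To each of these fields we attach the test wave
\[
\Phi(t,x,z)=\int\varphi(\tau)e^{-it\tau}\Psi(\tau x,z)\,d\tau ,
\]
with components taken in the orthonormal frame. Then $P_0\Phi_p$ and $P_\delta\Phi_\delta^\pm$ are Schwartz in $(t,x)$.

\subsection{Rescaling at the tip}
Let $u$ be the piece of the fundamental solution that belongs to the hitting $p$-ray, with the force directed along that ray. Then $a_0\ne0$ on the ray. The other pieces with $\tau>0$ are smooth near the tip for $t<T$. Put
\[
U_h(t,x,z)=h^{1/2}\cJ_0(h)^{1/2}\,u_h(t_0+ht,hx,z).
\]
This solves $P_\delta U_h=0$. Brackets now denote the $L^2$ pairing on $\R\times X$.

\begin{lemma}\label{lem:rescale}
The $H^1$ norm of $U_h$ on $\{|t|+x\le R\}$ is $O(R^C)$ for $R\geq 1$, uniformly in $h$, $\delta$ and $o$. Moreover, uniformly in $o$,
\[
\liminf_{(\delta,h)\to0}|\langle U_h,P_0\Phi_p\rangle|>0 .
\]
\end{lemma}

\begin{proof}
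Repeat the construction of Section \ref{sec:main} with $\rho=R_0h$, where $R_0$ is large and fixed, and omit $w_2$. After rescaling,
\[
U_h=V_h-W_h+E_h\qquad\text{for }|t|\le\epsilon_0/h ,
\]
where $V_h$ comes from $\chi_1\chi_2v_h$ and $W_h$ from $w_1$.

By \eqref{eq:J0} and Lemma \ref{lem:wkb}, the $l$-th derivatives of the rescaled $j$-th amplitude are $O(x^{C_1-j-l})$. Here $C_1$ is independent of $j$ and $l$. A packet of $F_1$ at $x\asymp R$ has size $O(R^C)$, and its descendants of generation $j$ lie where $x\gtrsim Re^{j/C}$ and $|t|\lesssim x$. So the packets in each dyadic shell have total size $O(x^C)$ and total error $O(x^{-\infty})$. This gives the polynomial bound for $V_h$ and $W_h$.

The rescaled source $F_2$ is bounded, supported in $x\le2R_0$, and rapidly decreasing in $t$. For large $j_0$, the norm of $P_\delta E_h$ on $\{|t|+x\asymp R\}$ is therefore $O(R^{-10})$. The initial data of $E_h$ are negligible. The energy estimate and one integration in $t$ give
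\[
\|E_h(t)\|_{H^1}+\|\p_tE_h(t)\|\lesssim
\begin{cases}\langle t\rangle^{-1},&t\le0,\\ \langle t\rangle,&t\ge0.\end{cases}
\]
For $R\gtrsim1/h$ the polynomial bound follows from conservation of energy. This proves the first claim.

Let $\chi_R(t)=\chi(t/R)$ rise from $0$ to $1$ on $[-2R,-R]$. The section $\chi_R\Phi_p$ is Schwartz and vanishes near the tip, so $\langle U_h,P_\delta(\chi_R\Phi_p)\rangle=0$. Hence
\[
\langle U_h,P_0\Phi_p\rangle=-\langle U_h,[P_0,\chi_R]\Phi_p\rangle+O(R^{-1})+O_R(\delta).
\]
The contribution of $E_h$ to the right side is $O(R^{-1})$.

The packets of $F_1$ start where $x\le3C_0m(\theta)$. For small $\delta$ this implies $\xi\ge-\omega+C^{-1}$. Along their chains $\xi$ increases, up to jumps of total size $O(R_0^{-1/3})$. On the other hand, $\Phi_p$ is microlocalized at $\xi=-\omega$. So $W_h$ contributes $O(R^{-\infty})$.

It remains to evaluate the contribution of $V_h$ along a sequence $(\delta,h)\to0$. Pass to a subsequence on which the rescaled phases and amplitudes converge locally. The hitting ray tends to a half-line $z=z_0$. By \eqref{eq:growth}, the other rays of the tube tend to rays of the unperturbed cone that come in from infinity in the direction $z_0$. The limiting phase is therefore
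\[
-\omega x\cos|z-z_0| ,
\]
on a small neighborhood of $z_0$.

By Step 4 of Section \ref{sec:nonfocal}, $\cJ_0(hx)/\cJ_0(h)\to1$. So the limiting amplitudes are symbols of order $-j$. At $z=z_0$ and for large $x$, the leading one is a constant multiple of $\p_x$, and this constant is bounded away from zero.

Stationary phase in $z$ produces the factor $(2\pi i/\tau\omega x)^{f/2}e^{-i\tau\omega x}$. Plancherel's theorem in $\omega x+t$ then shows that the limiting contribution is
\[
C_*\int\varphi^2\,d\tau+O(R^{-1}),
\]
with $|C_*|$ bounded below. Take $R$ large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
Let $\mathcal Z$ be the test wave attached to
\[
Y_{\rm reg}-\Psi_p-c_+\Psi_0^+-c_-\Psi_0^- .
\]
It decays rapidly in $(t,x)$ and takes values in the domain of $L_0$. The weak form of $P_\delta U_h=0$, together with Lemma \ref{lem:rescale}, gives
\[
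\langle U_h,P_0\mathcal Z\rangle=-\delta\langle\psi\dv U_h,\dv\mathcal Z\rangle=O(\delta).
\]
Since $Y_{\rm reg}$ is an exact solution, it follows that
\begin{equation}\label{eq:three}
\langle U_h,P_0\Phi_p\rangle+\bar c_+\langle U_h,P_\delta\Phi_\delta^+\rangle+\bar c_-\langle U_h,P_\delta\Phi_\delta^-\rangle\longrightarrow0
\end{equation}
as $\delta\to0$, uniformly in $h$ and $o$.

Let $\tilde\chi\in C_c^\infty((-\epsilon_0,\epsilon_0))$ equal $1$ near $0$. Then
\[
\langle U_h,P_\delta\Phi_\delta^\pm\rangle=-\langle U_h,[P_\delta,\tilde\chi(ht)]\Phi^\pm_\delta\rangle+O(h^\infty).
\]
The commutator term has norm $O(h^{1/2})$. In the original variables it is microlocalized on a compact part of the $s$-rays that leave the tip (sign $+$), or reach it (sign $-$), at time $t_0$.

On the incoming $s$-rays $u$ is smooth, so the third term of \eqref{eq:three} is $O(h^\infty)$. By Lemma \ref{lem:rescale}, for each small $\delta$ the second term stays away from zero as $h\to0$. Let $A$ be microlocally the identity near the relevant part of the outgoing $s$-rays. Undoing the scaling and using \eqref{eq:J0}, we obtain
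\[
1\lesssim h^{-f/2}\cJ_0(h)^{1/2}\|Au_h\|=h^{-\Gamma(z_*)/2+o(1)}\|Au_h\| .
\]
If $u$ were in $H^r$ on those rays, we could choose $A$ with $\|Au_h\|=O(h^{r-r_0})$. Hence $r\le r_0+\Gamma(z_*)/2$.
\end{proof}

\begin{rem}\label{rem:ae}
For $\delta\neq0$, the incoming rest point of \eqref{eq:flow} over $z_*$ is hyperbolic. Its stable manifold has dimension $1+\#\{j:H_j(z_*)>0\}$. This manifold projects to a null subset of $X$ unless $z_*$ is a local maximum of $c_p$. So $\Gamma(z_*)>f$ for almost every pole.
\end{rem}

\subsection{A solvable cone}
The following computation is independent of the rest of the paper. It produces the order $r_0+\Gamma/2$ for every Hessian in $(-\frac14,0)$.

\begin{proof}[Proof of Theorem \ref{thm:general}(c)]
Take $Z=\R/4\pi\mathbb Z$, $\mu=1$ and
\[
c_p^{-2}=\alpha_1^2\cos^2(z/2)+\alpha_2^2\sin^2(z/2),\qquad0<\alpha_2<\alpha_1<1 .
\]
Let $o=(1,0)$ and $u=u_o\p_x$. For $\operatorname{Im}\tau>0$, let $\hat u=\int e^{i\tau t}u\,dt$, and put $\mathsf p=c_p^2\dv\hat u$ and $\mathsf s=\curl\hat u$. The cone is flat, so
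\begin{equation}\label{eq:helm}
-\tau^2\hat u=\grad\mathsf p+\grad^\perp\mathsf s+\delta_o\p_x .
\end{equation}
Taking the divergence and the curl gives
\[
(\Delta+\tau^2c_p^{-2})\mathsf p=-\dv(\delta_o\p_x),\qquad(\Delta+\tau^2)\mathsf s=-\curl(\delta_o\p_x).
\]

In the coordinates $v=\sqrt{2x}\,(\cos\frac z2,\sin\frac z2)$ we have $g=|v|^2dv^2$. The first operator becomes $|v|^{-2}\big(\Delta_v+\tau^2(\alpha_1^2v_1^2+\alpha_2^2v_2^2)\big)$. Since $\mathsf p\in L^2(dg)$ near the tip,
\[
\mathsf p=\mathbf A\cdot v/|v|^2+A_0\log|v|+B_0+\mathbf B\cdot v+O(|v|^2).
\]
The same holds for $\mathsf s$, whose coefficients we mark with tildes, and both expansions may be differentiated.

Near the tip $\hat u\in H^1\subset L^4(dg)$, whereas $|v|^{-1}\notin L^4(dg)$. So the displayed terms must cancel in \eqref{eq:helm}. Thus $A_0=\tilde A_0=0$, and $\mathbf A,\mathbf B$ are obtained from $\tilde{\mathbf A},\tilde{\mathbf B}$ by rotations through right angles.

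Let $G_j$ be the decaying solution of the homogeneous equation for $\mathsf p$ with singular part $v_j/|v|^2$. By parity and scaling, $G_j=v_j/|v|^2+m_j\tau v_j+O(|v|^2)$ with $m_j$ constant. Green's formula gives
\[
B_j=m_j\tau A_j-(2\pi)^{-1}\p_xG_j(o).
\]
For $\mathsf s$ the corresponding solutions are $e^{i\tau x}v_j/|v|^2$, and $\tilde B_j=\frac i2\tau\tilde A_j+C_je^{i\tau}$. Eliminating $\mathbf A$, $\mathbf B$ and $\tilde{\mathbf B}$, we find constants $\mathbf c$ and $C$ such that
\begin{equation}\label{eq:krein}
\p_xG_1(o)=\tau\,\mathbf c\cdot\tilde{\mathbf A}(\tau)+Ce^{i\tau}.
\end{equation}

Mehler's formula for imaginary $\tau$, followed by analytic continuation, gives
\[
G_1=C'\tau v_1\int_0^\infty\frac{\exp\big(\frac{i\tau}2(\alpha_1v_1^2\coth\alpha_1\sigma+\alpha_2v_2^2\coth\alpha_2\sigma)\big)}{(\sinh\alpha_1\sigma)^{3/2}(\sinh\alpha_2\sigma)^{1/2}}\,d\sigma ,\qquad C'\neq0 .
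\]
On $z=0$, substitute $t=\alpha_1x\coth\alpha_1\sigma$. The behavior as $\sigma\to\infty$ shows that the inverse transform of $\p_xG_1(o)$ has, as its leading singularity, a nonzero multiple of
\[
(t-\alpha_1)_+^{d-3},\qquad d=\frac{3\alpha_1+\alpha_2}{4\alpha_1}.
\]
By \eqref{eq:krein}, the inverse transform $\mathbf a(t)$ of $\tilde{\mathbf A}$ is not in $H^{r}$ near $t=\alpha_1$ when $r>d-\frac32$.

For $t+x<1$ the direct $s$-wave has not arrived, and
\[
\curl u=\mathbf a(t-x)\cdot v/|v|^2 .
\]
Hence $\WF^r(u)$ meets the $s$-rays that leave the tip at time $\alpha_1$ whenever
\[
r>d-\frac12=\frac14+\frac{\alpha_2}{4\alpha_1}.
\]
These rays are not geometric. Here $r_0=0$ and $1+4H(0)=\alpha_2^2/\alpha_1^2$, so the threshold equals $r_0+\Gamma(0)/2$. It tends to $\frac14$ as $\alpha_2/\alpha_1\to0$.
\end{proof}

\end{document}
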